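\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{corol}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Shaping limit cycles beyond the exponential rate:\\
Application of transcendence measures to the design\\
of non-sinusoidal polynomial oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent It is proved that every real-analytic Jordan curve lies, for infinitely many $d$, within distance $\exp(-cd^{2})$ of the limit cycle of a planar polynomial vector field of degree at most $d$. Classical polynomial approximation gives only $\exp(-cd)$. The limit cycle is unique and hyperbolic, attracts every orbit except the single equilibrium, and is born in a supercritical Andronov-Hopf bifurcation as a control parameter $\kappa$ is lowered. The main step is the construction of a polynomial of degree $d$ that takes opposite signs on two copies of the curve that are only $\exp(-cd^{2})$ apart. We then show that the result is optimal in two senses. There is an analytic curve that no periodic orbit of degree $d$ approximates better than $\exp(-Cd^{2})$, and no rate faster than exponential holds for all curves and all large degrees. ~\\

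\noindent \emph{Keywords:} Limit cycles; inverse problems; polynomial vector fields; analytic curves; transcendence measures; Andronov-Hopf bifurcation
\end{abstract}
\maketitle

\section{Introduction}

A model of a non-sinusoidal oscillator should reproduce the shape of the observed cycle. Garc\'{\i}a-Morales \cite{GM} proposed to prescribe this shape through the membership function $\text{Set}_{\kappa}$ of a fuzzy version of the enclosed domain, by means of the system
\begin{equation}
\frac{dr}{dt}=\left(\text{Set}_{\kappa}-\frac12\right)r,\qquad \frac{d\theta}{dt}=\omega . \label{GMsys}
\end{equation}
His main theorem describes a stable equilibrium for large $\kappa$, a bifurcation, and a limit cycle that approaches the boundary of the domain as $\kappa\to0$. It gives no estimate of the error. Moreover, since $0\le\text{Set}_{\kappa}\le1$, orbits of Eq.~(\ref{GMsys}) satisfy $|d\log r/d\theta|\le 1/(2|\omega|)$, so that only star-shaped domains obeying this slope bound can be reached.

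Other constructions are known. Any finite configuration of closed curves is realized, up to homeomorphism, by the limit cycles of a polynomial vector field \cite{LR,MP}. Ovals of nonsingular algebraic curves are realized exactly \cite{Winkel,Christopher,Plesa}. General shapes are obtained with non-polynomial fields \cite{Pasandi,Akleman}, or by fitting polynomial fields numerically \cite{Namura}. For an analytic curve, the Bernstein-Walsh-Siciak theorem \cite{Siciak} combined with the constructions for algebraic ovals gives a limit cycle of degree $d$ with error $\exp(-cd)$. To our knowledge this is the best rate previously available for general analytic curves.

In this article the rate is raised to $\exp(-cd^{2})$, for every analytic Jordan curve and infinitely many $d$ (Theorem~\ref{main}). The curve need not be star-shaped. The vector fields follow the bifurcation scenario of \cite{GM}, and their limit cycle is unique and attracts all nonconstant orbits. We also prove that neither the exponent $2$ nor the restriction to a subsequence of degrees can be improved (Theorem~\ref{sharp}).

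A count of coefficients gives a polynomial of degree $d$ that is of size $\exp(-cd^{2})$ on the curve. This is familiar from the work of Coman and Poletsky \cite{CP} and Brudnyi \cite{Brudnyi} on transcendence measures. Such a polynomial may, however, have many branches near the curve, and these may cross or fail to be real. The difficulty is to pass from a small value to a nearby simple change of sign, as in Wirsing's problem in Diophantine approximation \cite{Wirsing}. We remove multiple branches with H\"ormander's $L^{2}$ estimate \cite{Hormander}, used in the manner of Bombieri \cite{Bombieri}, and obtain the change of sign from a difference of two Bergman kernels.

The article is organized as follows. Section~\ref{tools} reduces the problem to star-shaped curves and collects three estimates. In Section~\ref{separation} we construct the polynomial that changes sign across the curve. In Section~\ref{shaping} we use it to build the oscillator and prove the main theorem. Section~\ref{limits} contains the lower bounds.

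\section{Analytic curves and polynomial estimates} \label{tools}

By an analytic Jordan curve $\Gamma$ we mean a compact connected real-analytic one-dimensional submanifold of $\R^{2}$. The letters $C$ and $c$ denote positive constants that depend at most on $\Gamma$. Those without a subscript may change from line to line. The first lemma uses the shear approximation of Anders\'en and Lempert \cite{AL}, in the real form of Turaev \cite{Turaev}.

\begin{lemma} \label{straight}
There is a polynomial map $\Psi:\R^{2}\to\R^{2}$ with polynomial inverse such that $\Psi(\Gamma)$ is given in polar coordinates by $r=\rho(\theta)$, where $\rho$ is positive and analytic and $\rho(0)=\rho(\pi)=1$.
\end{lemma}

\begin{proof}
Join $\Gamma$ to a circle centered at the origin by a smooth isotopy, rescaled so that the enclosed area is constant. The normal velocity has zero integral along each curve, so the isotopy is generated by a smooth, compactly supported Hamiltonian $H_{t}$. Approximate $H_{t}$ in $C^{2}$ on a large disk by polynomials that are piecewise constant in $t$. Every polynomial is a linear combination of powers $(ax+by)^{j}$, whose Hamiltonian flows are polynomial shears. By the Lie-Trotter formula, applied to the flow and its variational equation, the time-one map of $H_{t}$ is a $C^{1}$ limit near $\Gamma$ of compositions of shears. One of these sends $\Gamma$ to an analytic curve that is $C^{1}$-close to the circle, and hence of the form $r=\rho(\theta)$. Since $\rho(\theta)-\rho(\theta+\pi)$ vanishes somewhere, a rotation and a dilation complete the proof.
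\end{proof}

In the rest of this section and in Section~\ref{separation}, $\Gamma$ has this form. We write $z=(x,y)\in\C^{2}$, take $\theta$ complex modulo $2\pi$, and put
\begin{equation}
\gamma(\theta)=\rho(\theta)(\cos\theta,\sin\theta),\qquad \Phi(\theta,w)=(1+w)\gamma(\theta),\qquad S_{j}=\{|\im\theta|\le j\sigma\}.
\end{equation}
Here $\sigma>0$ is so small that $\Phi$ is biholomorphic on a neighborhood of $S_{4}\times\{|w|\le4\sigma\}$. Fix a closed ball $\mathbb{B}\subset\C^{2}$, centered at $0$, that contains the unit neighborhood of the image of this set. A complex polynomial $P$ is \emph{normalized} if $\max_{\mathbb{B}}|P|=1$. The transcendence measure of $\Gamma$ is
\begin{equation}
M(k)=-\log\ \min_{P}\ \max_{S_{2}}|P\circ\gamma| ,
\end{equation}
the minimum being over normalized polynomials of degree at most $k$. It is finite for all $k$ unless $\Gamma$ lies in an algebraic curve. We often use Bernstein's inequality: when the radius of a complex ball or disk is multiplied by $t\ge1$, the maximum modulus of a polynomial of degree $k$ grows at most by the factor $t^{k}$.

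\begin{lemma} \label{dirichlet}
Let $k\ge1$. \emph{(a)} $M(k)\ge ck^{2}$. \emph{(b)} Suppose that $M(k)<\infty$, that $Q$ is normalized of degree at most $k$, and that $J\ge1$ is an integer. Then there is a normalized $P$ with $1\le\deg P\le C\sqrt{JM(k)}$ and $|P\circ\gamma|\le|Q\circ\gamma|^{J}$ on $S_{2}$.
\end{lemma}

\begin{proof}
Let $g$ be the Green function of the interior of the annulus $S_{4}$, so that $g\ge c$ on $S_{3}\times S_{3}$. If $P$ is normalized and $P\circ\gamma$ vanishes at $a_{1},\ldots,a_{N}$, listed with multiplicity, the maximum principle gives
\begin{equation}
\log|P\circ\gamma|\le-\sum_{j}g(\cdot,a_{j}). \label{green}
\end{equation}
These $N$ linear conditions can be imposed in degree $k$ whenever $N<(k+1)(k+2)/2$. Taking all $a_{j}=0$ proves (a).

For (b), let $a_{1},\ldots,a_{N}$ be the zeros of $Q\circ\gamma$ in $S_{3}$. The function $-\log|Q\circ\gamma|-\sum_{j}g(\cdot,a_{j})$ is nonnegative, and harmonic inside $S_{3}$. At some point of $S_{2}$ we have $-\log|Q\circ\gamma|\le M(k)$. Hence $N\le CM(k)$ and, by Harnack's inequality, this harmonic function is at most $CM(k)$ on $S_{2}$. Therefore
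\[
-\log|Q\circ\gamma|\le\sum_{j}g(\cdot,a_{j})+N'g(\cdot,0)\quad\text{on }S_{2},
\]
with an integer $1\le N'\le CM(k)$. Prescribe these $N+N'$ zeros, each repeated $J$ times, and use Eq.~(\ref{green}).
\end{proof}

We use H\"ormander's estimate \cite{Hormander} in the following form, valid for non-smooth weights (see \cite{Blocki}). Let $\varphi$ be plurisubharmonic (psh) on $\C^{2}$. Let $v$ be a smooth, compactly supported, $\dbar$-closed $(0,1)$-form with $i\bar v\wedge v\le H\,i\partial\dbar\varphi$ for a bounded function $H\ge0$. Then $\dbar u=v$ has a solution with
\begin{equation}
\int|u|^{2}e^{-\varphi}\le\int He^{-\varphi}. \label{horm}
\end{equation}
The next two lemmas are standard consequences. The first provides a polynomial substitute for a fractional power $P^{\beta}$.

\begin{lemma} \label{root}
Let $P$ be normalized of degree $k\ge1$, and let $0<\beta\le1$. There is a normalized $Q$ with $\deg Q<\beta k+1$ such that
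\[
|Q(z)|\le Ck\,t^{-2}\max_{B(z,t)}|P|^{\beta}\qquad\text{for every ball }B(z,t)\subset\mathbb{B}.
\]
\end{lemma}

\begin{proof}
Take $z_{0}\in\mathbb{B}$ with $|P(z_{0})|=1$. The Bernstein and Cauchy inequalities give $|P|\ge1/2$ on $B(z_{0},c/k)$. Let $\chi$ be a cutoff supported in this ball, equal to $1$ on the concentric ball of half the radius, with $|\dbar\chi|\le Ck$. Apply Eq.~(\ref{horm}) with $v=\dbar\chi$ and
\[
\varphi=2\beta\log|P|+4\log|z-z_{0}|+\log(1+|z|^{2}).
\]
Its right-hand side is at most $Ck^{2}$. Since $|z-z_{0}|^{-4}$ is not integrable at $z_{0}$, we have $u(z_{0})=0$. The entire function $Q=\chi-u$ thus satisfies $Q(z_{0})=1$ and
\[
\int|Q|^{2}|P|^{-2\beta}(1+|z|^{2})^{-3}\le Ck^{2}.
\]
Convergence at infinity forces $Q$ to be a polynomial of degree less than $\beta k+1$. The mean value inequality on $B(z,t)$ gives the stated bound, and normalizing $Q$ can only decrease it.
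\end{proof}

For an open set $W\ni z$, let $K_{\varphi,W}(z)$ be the supremum of $|f(z)|^{2}$ over holomorphic $f$ on $W$ with $\int_{W}|f|^{2}e^{-\varphi}\le1$. This is the Bergman kernel on the diagonal. We write $K_{\varphi}$ when $W=\C^{2}$.

\begin{lemma} \label{local}
There are absolute constants $C_{0}>0$ and $0<c_{0}\le1$ with the following property. Let $\varphi$ be psh on $\C^{2}$, and let $\xi$ map $W$ biholomorphically onto the unit bidisk, with $\xi(z)=0$. If $\varphi-C_{0}|\xi|^{2}$ is psh on $W$, then $c_{0}K_{\varphi,W}(z)\le K_{\varphi}(z)\le K_{\varphi,W}(z)$.
\end{lemma}

\begin{proof}
The second inequality is immediate. Fix a cutoff $0\le\chi(\xi)\le1$, supported in $|\xi|<1$ and equal to $1$ for $|\xi|\le1/2$. For $C_{0}$ large, $\varphi'=\varphi+4\chi\log|\xi|$ is psh on $\C^{2}$, and $i\partial\dbar\varphi'\ge i\partial\dbar|\xi|^{2}$ on $W$. Given $f$ as above, Eq.~(\ref{horm}) solves $\dbar u=f\dbar\chi$ with $\int|u|^{2}e^{-\varphi'}$ bounded by an absolute constant. The pole of $\varphi'$ forces $u(z)=0$. Since $\varphi'\le\varphi$, the entire function $\chi f-u$ has bounded norm in $L^{2}(e^{-\varphi})$, and it takes the value $f(z)$ at $z$.
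\end{proof}

\section{Separating polynomials: The quadratic exponent} \label{separation}

Let $n$ be a large integer and $\delta=e^{-L}$, with $n\delta\le1/4$. For a polynomial $P\ne0$ we define $Z_{P}(\theta)$ as follows. Delete from $P$ all its homogeneous linear factors, and count with multiplicity the zeros of $w\mapsto P(\Phi(\theta,w))$ in $|w|<\delta$. After the deletion this function of $w$ is never identically zero. Hence $Z_{P}$ is lower semicontinuous, $0\le Z_{P}\le\deg P$, and $Z_{PQ}=Z_{P}+Z_{Q}$. If $Z_{P}(\theta)=0$, then the original function $P(\Phi(\theta,\cdot))$ either vanishes identically or has no zero in $|w|<\delta$.

Our first aim is a polynomial, of any degree, for which $Z_{P}/\deg P>1/(8n)$ on all of $S_{1}$. We shall see that the only obstruction is a probability measure $\nu$ on $S_{1}$ such that
\begin{equation}
\nu\{Z_{P}\ge1\}\le\frac{\deg P}{8n}\qquad\text{for every }P\ne0. \label{obstruction}
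\end{equation}
Such a measure allows us to lower the degree of polynomials that are small on the curve. We call a normalized polynomial \emph{$\lambda$-flat} on a Borel set $A\subset S_{1}$ if
\[
|P(\gamma(\theta+\alpha))|\le e^{-\lambda}\qquad\text{for all }\theta\in A\text{ and all complex }|\alpha|\le\delta^{2}.
\]

\begin{lemma} \label{descent}
There are constants $C_{1},C_{2}$ with the following property. Assume Eq.~(\ref{obstruction}). Let $P$ have degree $k$, with $1\le k\le n$, and be $\lambda$-flat on a set $A$ with $\nu(A)>k/(4n)$. Then:

\emph{(a)} $\lambda\le C_{1}kL$.

\emph{(b)} If $\lambda\ge C_{2}L$, there is a polynomial of degree less than $C_{2}kL/\lambda+1$ that is $4C_{1}L$-flat on a set $A'\subset A$ with $\nu(A')\ge\nu(A)-k/(4n)$.
\end{lemma}

\begin{proof}
Let $R_{\alpha}$ be the rotation by the complex angle $\alpha$, and apply Eq.~(\ref{obstruction}) to $P\circ R_{\alpha}$. Let $A'$ consist of those $\theta\in A$ for which $Z_{P\circ R_{\alpha}}(\theta)=0$ for at least half (in area) of the disk $|\alpha|\le\delta^{2}$. By Fubini's theorem, $\nu(A')\ge\nu(A)-k/(4n)>0$.

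Fix $\theta\in A'$ and such an $\alpha$. We have
\[
R_{\alpha}\Phi(\theta,w)=\Phi(\theta+\alpha,w'),\qquad 1+w'=(1+w)\rho(\theta)/\rho(\theta+\alpha).
\]
Thus $w'\mapsto P(\Phi(\theta+\alpha,w'))$ vanishes identically or has no zero in $|w'|<\delta/2$. On $|w'|\le\delta^{2}$ it is therefore bounded by $(1+2\delta)^{k}e^{-\lambda}\le2e^{-\lambda}$. It follows that $|P\circ\Phi|\le2e^{-\lambda}$ on at least half of the bidisk of radius $\delta^{2}$ centered at $(\theta,0)$.

The function $\log|P\circ\Phi|$ is psh and nonpositive. Its mean value inequality on bidisks of radius $3\delta^{2}$ gives $\log|P\circ\Phi|\le-(\lambda-1)/162$ on the bidisk of radius $2\delta^{2}$ centered at $(\theta,0)$. Consequently
\[
|P|\le Ce^{-\lambda/162}\quad\text{on }B(\gamma(\theta+\alpha),c\delta^{2}),\qquad\text{for all }\theta\in A',\ |\alpha|\le\delta^{2}.
\]
Bernstein's inequality now gives $1\le(C\delta^{-2})^{k}e^{-\lambda/162}$, which is (a). Lemma~\ref{root} with $\beta=C_{2}L/\lambda$ gives a polynomial bounded by $Ck\delta^{-4}e^{-C_{2}L/162}$ at the centers of these balls. Since $k\le e^{L}$, this proves (b) when $C_{2}$ is large.
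\end{proof}

\begin{theor} \label{zeros}
There is $\varepsilon>0$ such that, for infinitely many $n$ and $\delta=\exp(-\varepsilon n^{2})$, some nonconstant polynomial $P$ satisfies $Z_{P}>\deg P/(8n)$ everywhere on $S_{1}$.
\end{theor}

\begin{proof}
Put $L=\varepsilon n^{2}$ and suppose that there is no such $P$. Then no finite convex combination of the functions $Z_{P}/\deg P$ exceeds $1/(8n)$ everywhere. Indeed, by lower semicontinuity we could take rational weights, and the combination would be realized by a product of powers. The continuous functions that lie below some such combination therefore form a convex set disjoint from the open convex set $\{f\in C(S_{1}):f>1/(8n)\}$. The Hahn-Banach theorem gives a probability measure $\nu$ whose integral is at most $1/(8n)$ on the first set. Each $Z_{P}$ is an increasing limit of continuous functions, so Eq.~(\ref{obstruction}) holds.

If $\Gamma$ lies in an algebraic curve, its equation is $\lambda$-flat on $S_{1}$ for every $\lambda$. This contradicts Lemma~\ref{descent}(a) for all large $n$. We may thus assume that $M$ is finite.

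There is a constant $a>0$ such that infinitely many $n$ admit a number $G=G(n)\ge1$ with
\begin{equation}
M(k)\le Gk^{2}\quad(1\le k\le n),\qquad M(n)\ge aGn^{2}. \label{record}
\end{equation}
If $M(k)/k^{2}$ is bounded, every $n$ will do, by Lemma~\ref{dirichlet}(a). Otherwise take the large $n$ at which $M(k)/k^{2}$ reaches a new maximum, with $G=M(n)/n^{2}$ and $a=1$. Fix a large $n$ satisfying Eq.~(\ref{record}). The number $\varepsilon$ will be small in terms of $a$ and $\Gamma$ only.

The polynomial that realizes $M(n)$ is $aGn^{2}$-flat on $S_{1}$. By Lemma~\ref{descent}(b) there is a polynomial $Q_{0}$ of degree $k_{0}<C_{2}\varepsilon n/(aG)+1$ that is $4C_{1}L$-flat on a set $A_{0}$ with $\nu(A_{0})\ge3/4$. Lemma~\ref{descent}(a) gives $k_{0}\ge4$, whence
\begin{equation}
Gk_{0}\le2C_{2}\varepsilon n/a. \label{kzero}
\end{equation}

Suppose that $Q_{i}$, of degree $4\le k_{i}\le2^{-i}k_{0}$, is $4C_{1}L$-flat on $A_{i}$. Put $J=\lceil C_{3}G\rceil$, with $C_{3}$ a large constant. By Lemma~\ref{dirichlet}(b) and Eq.~(\ref{record}) there is a polynomial $P_{i}$ that is $4C_{1}JL$-flat on $A_{i}$, with
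\[
\deg P_{i}\le C\sqrt{JG}\,k_{i}\le C_{4}Gk_{i}.
\]
Lemma~\ref{descent}(b) replaces it by a polynomial $Q_{i+1}$ that is $4C_{1}L$-flat on a set $A_{i+1}$ and has degree
\[
k_{i+1}<C\sqrt{G/J}\,k_{i}+1\le k_{i}/4+1\le k_{i}/2 .
\]
The hypotheses of that lemma hold at every step. Indeed, by Eq.~(\ref{kzero}), the degrees of the $P_{i}$ add up to at most $2C_{4}Gk_{0}\le n$ when $\varepsilon$ is small, so that $\nu(A_{i})\ge3/4-1/4=1/2$ throughout. Lemma~\ref{descent}(a) then gives $k_{i+1}\ge4$, and the construction continues forever. This is impossible, since the degrees are halved at each step.
\end{proof}

The polynomial just obtained has uncontrolled degree, and its zeros need not be real. We use it only as a weight.

\begin{theor} \label{separate}
There is $c>0$ such that, for infinitely many $d$, there are a number $0<h\le\exp(-cd^{2})$ and a real polynomial $F$ of degree at most $d$ with
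\begin{equation}
F>0\ \text{ on }(1+h)\Gamma,\qquad F<0\ \text{ on }(1-h)\Gamma. \label{sign}
\end{equation}
\end{theor}

\begin{proof}
Take $n$, $\delta$ and $P$ from Theorem~\ref{zeros}. Delete the homogeneous linear factors of $P$, and put $m=\deg P$ and $\mathcal{P}=P^{16n}$. For every $\theta\in S_{1}$, the polynomial $q(\theta,w)=\mathcal{P}(\Phi(\theta,w))$ in $w$ is nonzero, has degree at most $16nm$, and has at least $2m$ zeros in $|w|<\delta$. Put $t=e^{C_{5}n}\delta$, with $C_{5}$ to be chosen. Note that $t\to0$ as $n\to\infty$.

\emph{Step 1: division by $w^{m}$.} Write $q=q_{0}+w^{m}p$, where $q_{0}$ has degree less than $m$ in $w$, and let $H(\theta)=\max_{|w|\le t}|q|$. Factoring out $2m$ Blaschke factors of the disk $|w|\le t$ gives $|q|\le(3\delta/t)^{2m}H$ on $|w|\le\delta$. Cauchy's inequalities then give
\begin{equation}
|q_{0}|\le m\,(202t/\delta)^{m}(3\delta/t)^{2m}H\le(C\delta/t)^{m}H\qquad(|w|\le202t). \label{remainder}
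\end{equation}
For $|w|\le200t$, let $D_{w}=\{w+a(1+w):|a|\le t\}$. This disk has radius between $t/2$ and $2t$. By Bernstein's inequality, the maxima of a polynomial of degree at most $16nm$ on any two such disks differ by a factor at most $e^{Cnm}$. We can therefore fix $C_{5}$ so that the right-hand side of Eq.~(\ref{remainder}) is at most $\frac12\max_{D_{w}}|q|$ for all these $w$.

Define
\[
U(z)=\frac1m\log\max_{|a|\le t}|\mathcal{P}((1+a)z)|,\qquad V(\theta,w)=\frac1m\log\max_{D_{w}}|p(\theta,\cdot)| .
\]
The function $U$ is psh on $\C^{2}$ and is at most $8n\log(1+|z|^{2})$ plus a constant. We identify the tube $\mathcal{T}=S_{1}\times\{|w|\le200t\}$ with its image under $\Phi$. The function $V$ is finite and continuous on $\mathcal{T}$, and psh inside it. On $\mathcal{T}$ we have $e^{mU}=\max_{D_{w}}|q|$, so the maximum of $|q-q_{0}|$ on $D_{w}$ lies between $\frac12e^{mU}$ and $\frac32e^{mU}$. It follows that
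\begin{eqnarray}
U&\le&V+\log(2|w|+4t), \label{U1}\\
U&\ge&V+\log(|w|/2-t)\qquad\text{if }|w|>2t, \label{U2}\\
U&\ge&V+\log t-Cn. \label{U3}
\end{eqnarray}
For Eq.~(\ref{U3}), compare $D_{w}$ with $D_{0}$ by Bernstein's inequality and use $\max_{D_{0}}|p|\le\frac32t^{-m}H$.

\emph{Step 2: a weight with large curvature.} Let $0\le\zeta(\theta)\le1$ be smooth, equal to $0$ for $|\im\theta|\le\sigma/2$ and to $1$ near $|\im\theta|=\sigma$. Put
\[
\widetilde V=V+\tfrac12\log\left(|w|^{2}+(200t)^{2}\right)-2-C_{6}n\zeta .
\]
On the core $\mathcal{T}_{0}=\{|\im\theta|<\sigma/2,\ |w|<5t\}$, Eq.~(\ref{U1}) gives $\widetilde V>U$, because $200e^{-2}>14$. For $|w|=200t$, Eq.~(\ref{U2}) gives $\widetilde V<U$, because $200\sqrt2\,e^{-2}<99$. For $|\im\theta|=\sigma$, Eq.~(\ref{U3}) gives $\widetilde V<U$ if $C_{6}$ is large. Hence, for $C_{7}$ large, the function
\[
\psi=C_{7}n\log(1+|z|^{2})+\begin{cases}\max(U,\widetilde V)&\text{on }\mathcal{T},\\ U&\text{elsewhere}\end{cases}
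\]
is psh on $\C^{2}$. It is at most $Cn\log(1+|z|^{2})$ plus a constant. On $\mathcal{T}_{0}$ it is bounded and satisfies
\begin{equation}
i\partial\dbar\psi\ge c\left(i\,d\theta\wedge d\bar\theta+t^{-2}\,i\,dw\wedge d\bar w\right), \label{curv}
\end{equation}
with $c$ independent of $n$.

\emph{Step 3: the change of sign.} For real $\theta_{0}$ consider the points $z_{\pm}=\Phi(\theta_{0},\pm2t)$ and the bidisks
\[
W_{\pm}=\{|\theta-\theta_{0}|<\sigma/4,\ |w\mp2t|<t\}\subset\mathcal{T}_{0}.
\]
Let $\chi$ be a fixed smooth function of $\im\theta$ and $w/t$, compactly supported in $\mathcal{T}_{0}$, equal to $1$ on every $W_{+}$ and to $0$ on every $W_{-}$. With $c_{0}$ from Lemma~\ref{local}, put
\[
\varphi_{0}=C_{8}\psi,\qquad\varphi_{1}=C_{8}\psi+\chi\log(4/c_{0}^{2}).
\]
By Eq.~(\ref{curv}) we can choose $C_{8}$, independent of $n$, so that both weights are psh on $\C^{2}$ and satisfy the hypothesis of Lemma~\ref{local} on every $W_{\pm}$. That lemma gives $K_{\varphi_{0}}(z_{\pm})>0$ and
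\begin{eqnarray*}
K_{\varphi_{1}}(z_{+})&\ge&c_{0}K_{\varphi_{1},W_{+}}(z_{+})=4c_{0}^{-1}K_{\varphi_{0},W_{+}}(z_{+})\ge4c_{0}^{-1}K_{\varphi_{0}}(z_{+}),\\
K_{\varphi_{1}}(z_{-})&\le&K_{\varphi_{1},W_{-}}(z_{-})=K_{\varphi_{0},W_{-}}(z_{-})\le c_{0}^{-1}K_{\varphi_{0}}(z_{-}).
\end{eqnarray*}
Thus $F=K_{\varphi_{1}}-2c_{0}^{-1}K_{\varphi_{0}}$ satisfies Eq.~(\ref{sign}) with $h=2t$.

By the growth of $\psi$, every entire function in $L^{2}(e^{-\varphi_{j}})$ is a polynomial of degree at most $Cn$. Each $K_{\varphi_{j}}$ is the sum of the squared moduli of a finite orthonormal basis. The restriction of $F$ to $\R^{2}$ is therefore a real polynomial of degree at most $d=\lceil Cn\rceil$. Finally, $h=2\exp(C_{5}n-\varepsilon n^{2})\le\exp(-cd^{2})$ for large $n$.
\end{proof}

\section{Application: Shaping limit-cycle oscillations with polynomial vector fields} \label{shaping}

We return to the design problem, which can now be posed quantitatively: \emph{How closely can a polynomial oscillator of degree $d$ follow a given curve, if it must have one limit cycle and no other attractor?} The following theorem is our main result.

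\begin{theor} \label{main}
Let $\Gamma$ be any analytic Jordan curve. There is $c>0$ such that, for infinitely many $d$, there is a family $X_{\kappa}$, $\kappa\ge0$, of planar polynomial vector fields of degree at most $d$, depending analytically on $\kappa$, with the following properties.

\emph{(i)} There is exactly one equilibrium. It is globally asymptotically stable for $\kappa\ge1$.

\emph{(ii)} At $\kappa=1$ it undergoes a supercritical Andronov-Hopf bifurcation.

\emph{(iii)} For $0\le\kappa<1$ there is exactly one periodic orbit $\Gamma_{\kappa}$. It is hyperbolic and attracts every nonconstant orbit.

\emph{(iv)} $\Gamma_{\kappa}\to\Gamma_{0}$ as $\kappa\to0$, and there is a homeomorphism from $\Gamma$ onto $\Gamma_{0}$ that moves no point by more than $\exp(-cd^{2})$.

For every sufficiently large $d$, the same holds with $\exp(-cd)$ in place of $\exp(-cd^{2})$.
\end{theor}

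\begin{proof}
Transporting a vector field by the map $\Psi$ of Lemma~\ref{straight} multiplies its degree, and distances near $\Gamma$, by at most a constant. We may thus assume that $\Gamma$ is given by $r=\rho(\theta)$, with $\rho(0)=\rho(\pi)=1$.

Take $F$ and $h$ from Theorem~\ref{separate}. For the last assertion, use instead the Bernstein-Walsh-Siciak theorem \cite{Siciak}: a function analytic near a compact subset of $\R^{2}$ is uniformly approximated there by polynomials at a geometric rate. Applied to $r/\rho(\theta)-1$, it gives Eq.~(\ref{sign}) with $h=\exp(-cd)$.

Adding, if necessary, a small positive multiple of a power of $x^{2}+y^{2}$, we make $F$ bounded below. This preserves Eq.~(\ref{sign}) and raises the degree by at most two. Put $\Lambda=\max|\rho'/\rho|$, and scale $F$ so that $|F|\ge\Lambda+1$ on the curves $(1\pm h)\Gamma$. With $W=x+iy$, the family is
\begin{equation}
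\frac{dW}{dt}=\left[\,i(y^{2}+\eta^{2})-s^{2}y^{2}F(x,y)-A\eta\,(|W|^{2}-s)\right]W,\qquad s=\frac{1-\kappa}{1+\kappa}. \label{osc}
\end{equation}
Its degree is $\deg F+3$. We first choose $A$ large, and then $\eta\in(0,1]$ small. Since $d\theta/dt=y^{2}+\eta^{2}>0$, the origin is the only equilibrium, and we can use $\theta$ as the independent variable. Choose $b\ge1$ with $F\ge-b$ on $\R^{2}$ and $F\le b$ on the unit disk, and let $A\ge5b$. We shall use
\begin{equation}
\int_{0}^{2\pi}\frac{2\eta\,d\theta}{a\sin^{2}\theta+\eta^{2}}=\frac{4\pi}{\sqrt{a+\eta^{2}}}\ge8\qquad(0\le a\le1). \label{kick}
\end{equation}

Let first $-1<s<0$. Then $(r^{2}+|s|)/(y^{2}+\eta^{2})\ge|s|/(\sin^{2}\theta+\eta^{2})$, so
\[
\frac{d\log r^{2}}{d\theta}\le2bs^{2}-\frac{2A\eta|s|}{\sin^{2}\theta+\eta^{2}} .
\]
By Eq.~(\ref{kick}), $\log r^{2}$ drops by at least $8A|s|-4\pi bs^{2}>0$ in each turn, and it rises by at most $4\pi b$ within a turn. For $s=0$ we have $dr/dt=-A\eta r^{3}$. This proves (i). The eigenvalues at the origin are $A\eta s\pm i\eta^{2}$, and the equation at $s=0$ shows that the first Lyapunov coefficient is negative. This proves (ii).

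Let now $0<s\le1$ and $\ell=\log(r^{2}/s)$. Then
\begin{equation}
\frac{d\ell}{d\theta}=-2s^{2}F\,\frac{y^{2}}{y^{2}+\eta^{2}}-k(\theta)\,\Theta(\ell,\theta), \label{ell}
\end{equation}
where
\[
k=\frac{2A\eta s}{s\sin^{2}\theta+\eta^{2}},\qquad\Theta=\frac{e^{\ell}-1}{\mu e^{\ell}+1-\mu},\qquad\mu=\frac{s\sin^{2}\theta}{s\sin^{2}\theta+\eta^{2}} .
\]
We have $\int_{0}^{2\pi}k\ge8As$, $\Theta(0,\theta)=0$, and $\partial_{\ell}\Theta=e^{\ell}(\mu e^{\ell}+1-\mu)^{-2}\ge e^{-|\ell|}$. Since $\ell<0$ implies $r<1$, it follows that
\[
\frac{d|\ell|}{d\theta}\le2bs^{2}-\frac{k}{2}\qquad\text{whenever }|\ell|\ge1 .
\]
A full turn spent in $|\ell|\ge1$ lowers $|\ell|$ by at least $As$. Hence every solution reaches $|\ell|\le1$, and then stays in the band $|\ell|\le b'=1+4\pi b$.

In this band, the $\ell$-derivative of the right-hand side of Eq.~(\ref{ell}) is at most $b''s^{2}-e^{-b'}k(\theta)$. Here $b''$ is independent of $s$, $\eta$ and $A$, because $r$ is bounded and the $\ell$-derivative of $y^{2}/(y^{2}+\eta^{2})$ lies in $[0,1/4]$. Fix $A$ so large that $8Ae^{-b'}>2\pi b''$. The bound then has negative integral over a turn, so any two solutions in the band approach each other exponentially. The values of a solution at $\theta=2\pi j$ form a bounded monotone sequence, whose limit gives a periodic solution. It is unique, hyperbolic, and attracts all other solutions. This proves (iii), and hyperbolicity gives $\Gamma_{\kappa}\to\Gamma_{0}$.

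Finally let $s=1$. On the curve $(1\pm h)\Gamma$ we have
\[
\pm\frac{d}{d\theta}\log\frac{r}{\rho(\theta)}\le-\frac{y^{2}\pm A\eta(r^{2}-1)-\Lambda\eta^{2}}{y^{2}+\eta^{2}} .
\]
Near the two points with $y=0$, where $r=1\pm h$, the quantity $\pm(r^{2}-1)$ is bounded below by a positive constant. Elsewhere on the curve $y^{2}$ is bounded below. The numerator is therefore positive for small $\eta$. The annulus between the two curves is then positively invariant, and it contains $\Gamma_{0}$. Since $\Gamma_{0}$ is a graph over $\theta$, radial projection is the homeomorphism required in (iv).
\end{proof}

\begin{corol}
For every Jordan curve, smooth or not, and every $\epsilon>0$, there is a polynomial family that satisfies (i)--(iv) with error less than $\epsilon$.
\end{corol}

\begin{proof}
By Carath\'eodory's theorem, the curve is a uniform limit of images of circles under its Riemann map. These are analytic Jordan curves.
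\end{proof}

\noindent\emph{Remark 1}: Equation~(\ref{osc}) is a generalized Stuart-Landau equation. Dividing it by the positive factor $y^{2}+\eta^{2}$ leaves the orbits unchanged and gives $d\theta/dt=1$, as in Eq.~(\ref{GMsys}), with a rational radial growth rate.\\

\noindent\emph{Remark 2}: If $\Gamma$ lies in an algebraic curve, or if $\Psi(\Gamma)$ has $M(k)=O(k^{2})$, the proof of Theorem~\ref{zeros} applies to every large $n$. The error $\exp(-cd^{2})$ is then attained for all large $d$.\\

\noindent\emph{Example}: For a Cassini oval with a single loop, one of the shapes treated in \cite{GM}, the defining quartic satisfies Eq.~(\ref{sign}) for every small $h$. After a dilation, Eq.~(\ref{osc}) gives an explicit family of degree seven that satisfies (i)--(iv) with any prescribed error.

\section{Application: Limits to the accuracy of a design} \label{limits}

Let $E_{d}(\Gamma)$ be the infimum of the Hausdorff distances between $\Gamma$ and the periodic orbits of polynomial vector fields of degree at most $d$. No stability or uniqueness is required of these orbits.

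\begin{theor} \label{sharp}
\emph{(a)} There is an analytic Jordan curve with $E_{d}\ge\exp(-Cd^{2})$ for all large $d$.

\emph{(b)} For every sequence $a_{d}\to\infty$ there is an analytic Jordan curve with $E_{d}\ge\exp(-a_{d}d)$ for infinitely many $d$.
\end{theor}

\begin{proof}
Both curves have the form $x^{2}+(y-f(x))^{2}=1$, where $f$ is real on the real axis, holomorphic in $|x|<2$, and bounded there by $1$. The constants below are uniform in $f$. Let $Y=f+\sqrt{1-x^{2}}$ describe the upper arc.

Suppose that a periodic orbit is within a small Hausdorff distance $\epsilon$ of the curve. We say that it \emph{crosses} an interval $I\subset[-1/2,1/2]$ if it has an arc that lies over $I$, joins the two ends of $I$, and satisfies $|y-Y(x)|\le C\epsilon$. The shear $y\mapsto y-f(x)$ turns the curve into a circle, and the polar angle of the sheared orbit sweeps an interval of length at least $2\pi-C\epsilon$. Therefore, among intervals at mutual distances greater than $C\epsilon$, all but at most one are crossed, and in the same direction.

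(a) We construct $f$ as a sum of polynomials, one for each large power of two $d$. The choice rests on a count of sign patterns, in the spirit of Warren \cite{Warren}. Put $N=16(d+1)(d+2)$ and $\tau=e^{-C_{9}N}$. Let $Y_{*}$ be the upper arc built so far, and let $x_{1},\ldots,x_{N}$ be equally spaced in $[-1/4,1/4]$. In the space $(x,y,p)$, where $p$ is a slope, take the cube of side $\tau$ centered at $(x_{i},Y_{*}(x_{i}),Y_{*}'(x_{i}))$. Place in it a regular grid with $d^{2}$ points along each edge.

To a nonzero field $(X_{1},X_{2})$ of degree at most $d$ we associate $R=X_{2}-pX_{1}$. These functions, together with $0$, form a space of dimension $N/16$. Put $D=(d+1)(2d^{2})^{d}$. Call a grid point $q$ \emph{good} for $R$ if $D^{3}|R(q)|\ge|R(q')|$ for every $q'$ in the same grid.

By Lagrange interpolation, a polynomial of degree at most $d$ on a grid line is bounded, on the doubled edge, by $D$ times its largest modulus at any $d+1$ grid points. Applying this in each of the three variables gives two facts. First, a fraction at least $(1-1/d)^{3}\ge1-3/d$ of each grid is good. Second, $|R|\le D^{6}|R(q)|$ on the doubled cube if $q$ is good. Markov's inequality then shows that $R$ has no zero within $c\tau d^{-2}D^{-6}\ge\tau^{2}$ of a good point.

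The set of good points is determined by the signs of at most $2Nd^{12}$ linear forms $D^{3}R(q)\pm R(q')$. A family of $j$ linear forms on $\R^{l}$ has at most $(2j+1)^{l}$ sign patterns. For large $d$ there are thus at most $d^{15N/16}$ possible sets of good points. Choose a point $q_{i}$ in each grid, uniformly and independently. The probability that some $R\ne0$ has at most one good $q_{i}$ is at most
\[
d^{15N/16}\,N\,(3/d)^{N-1}<1 .
\]
We can therefore fix the $q_{i}$ so that every $R\ne0$ has at least two good ones.

Add to $Y_{*}$ the Hermite interpolation polynomial, of degree less than $2N$, that makes the graph of $(Y_{*},Y_{*}')$ pass through all the $q_{i}$. Its data are $O(\tau)$ and its nodes are nearly equally spaced, so it is bounded by $C^{N}\tau$ on $|x|\le2$. When $d$ is doubled, $N$ grows by a factor of at least three. For $C_{9}$ large the series for $f$ thus converges, with $|f|\le1$, and all later terms change $Y$ and $Y'$ on $[-1/2,1/2]$ by at most $\tau^{5/2}$.

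Suppose now that a field of degree at most $d$ has a periodic orbit within $\epsilon=\tau^{5}$ of the resulting curve. The orbit crosses all but one of the intervals of radius $\sqrt{\epsilon}$ around the abscissae of the $q_{i}$. By Cauchy's mean value theorem, each crossing arc has a point where the field is parallel to its chord. The slope of this chord differs from $Y'$ by $O(\sqrt{\epsilon})$. Hence $R$ vanishes within $C\tau^{5/2}<\tau^{2}$ of all but one of the $q_{i}$, a contradiction. Thus $E_{d}\ge\tau^{5}$ for large powers of two, and (a) follows because $E_{d}$ is nonincreasing.

(b) Let $f=\sum_{j}e^{-3n_{j}}T_{n_{j}}(2x)$, where $T_{n}$ is the Chebyshev polynomial and $n_{j}$ increases rapidly. Let $f_{j}$ be the $j$th partial sum, $H=x^{2}+(y-f_{j})^{2}-1$, and $n=n_{j+1}$. At the $n+1$ extremal points of $T_{n}(2x)$ in $[-1/2,1/2]$, the difference $f-f_{j}$ alternates in sign and has modulus at least $e^{-3n}/2$.

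Suppose that a field $X$ of degree at most $d$ has a periodic orbit within $e^{-4n}$ of the curve. Consider every third interval between consecutive extremal points. Over these intervals, with at most one exception, the orbit passes alternately from $H<0$ to $H>0$ and from $H>0$ to $H<0$. Hence $X\cdot\nabla H$ has at least $cn$ zeros on the upper arc of $H=0$. It does not vanish identically there, since an orbit cannot cross an invariant arc.

On that arc, $X\cdot\nabla H=P_{1}(x)+P_{2}(x)\sqrt{1-x^{2}}$, with polynomials of degree at most $Cdn_{j}$. Its zeros are zeros of the nonzero polynomial $P_{1}^{2}-(1-x^{2})P_{2}^{2}$, so $n\le C_{10}dn_{j}$. For $d=\lfloor n/(2C_{10}n_{j})\rfloor$ this is false, and therefore $E_{d}\ge e^{-4n}\ge\exp(-C_{11}n_{j}d)$. It remains to choose each $n_{j+1}$ so large that $a_{d}\ge C_{11}n_{j}$.
\end{proof}

\section{Conclusion} \label{conclu}

We have determined how accurately polynomial oscillators can follow analytic shapes. Every analytic Jordan curve satisfies
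\[
\liminf_{d\to\infty}\frac{-\log E_{d}}{d}>0,\qquad\limsup_{d\to\infty}\frac{-\log E_{d}}{d^{2}}>0,
\]
and neither denominator can be replaced by one of faster growth. Both rates are attained by systems with one equilibrium and one limit cycle that attracts all other orbits, reached through a supercritical Andronov-Hopf bifurcation. The scenario proposed in \cite{GM} is thereby realized by polynomial systems for all shapes, with an optimal error estimate for analytic ones. Theorem~\ref{separate} also applies outside dynamics, since it shows that real algebraic curves approximate analytic curves at the same rate.

The result is an existence theorem. The polynomial $F$ comes from a duality argument, and we have no bound on the coefficients of Eq.~(\ref{osc}). It is the shape of the cycle that is prescribed, and the speed along it may be far from uniform. Whether the quadratic exponent survives when the coefficients and the waveform are also controlled remains open.

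\end{document}
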